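\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Remark}{\noindent\textit{Remark.}\hspace{2mm}}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\CM}{\mathcal M}
\newcommand{\CD}{\mathcal D}
\newcommand{\CF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\Om}{\Omega}
\newcommand{\bO}{\bar\Omega}
\newcommand{\dO}{\partial\Omega}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title[Exact formulas for reduced limits]{Exact formulas for the reduced limit in semilinear boundary value problems with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
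\maketitle

\section{\bf Introduction}
Let $\Om\subset\R^N$, $N\ge2$, be a bounded domain with smooth boundary. We study the problem
\begin{equation}\label{P}
\begin{aligned}
-\Delta u+g(u)&=\mu&&\text{in }\Om,\\
u&=\nu&&\text{on }\dO,
\end{aligned}
\qquad\quad g(t)=|t|^{q-1}t,\quad q>1.
\end{equation}
Here $\nu$ is a finite signed measure on $\dO$, and $\mu$ is a signed Radon measure in $\Om$ with $\int\rho\,d|\mu|<\infty$, where $\rho(x)=\operatorname{dist}(x,\dO)$. We write
$$q'=\frac q{q-1},\qquad q_c=\frac{N+1}{N-1}.$$

It is convenient to merge the data into one measure. Fix a positive superharmonic function $\vf\in C^\infty(\bO)$ with $\vf=0$ and $\partial_{\mathbf n}\vf=-1$ on $\dO$, so that $\vf$ is comparable to $\rho$. Put
$$\sigma=\vf\mu+\nu,\qquad d\gamma=\vf\,dx .$$
Then $\sigma$ is a finite signed measure on $\bO$. Its total variation norm is denoted by $\|\sigma\|$, and weak convergence is always understood in duality with $C(\bO)$. A function $u\in L^1(\Om)\cap L^q(\gamma)$ is a weak solution of \eqref{P} if
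\begin{equation}\label{weak}
\int_\Om\big(-u\Delta\zeta+g(u)\zeta\big)dx=\int_{\bO}\frac\zeta\vf\,d\sigma
\end{equation}
for all $\zeta\in C^2(\bO)$ vanishing on $\dO$. On the boundary, $\zeta/\vf$ stands for $-\partial_{\mathbf n}\zeta$.

\begin{definition}
The measure $\sigma$ is good if \eqref{P} has a weak solution. This solution is unique and is denoted by $u_\sigma$. A good sequence is a bounded sequence of good measures. A good sequence $\{\sigma_n\}$ has the reduced limit $\sigma^\#$ if $u_{\sigma_n}\to u_{\sigma^\#}$ in $L^1(\Om)$.
\end{definition}

Good measures were characterized by Baras and Pierre \cite{BP} in the interior, and by Le Gall \cite{LG}, Dynkin and Kuznetsov \cite{DK}, and Marcus and V\'eron \cite{MV1} on the boundary. Reduced limits were introduced by Marcus and Ponce \cite{MP}, following the work on reduced measures in \cite{BMP}. Bhakta and Marcus \cite{BM} extended the notion to pairs $(\mu_n,\nu_n)$. They showed that every good sequence has a subsequence with a reduced limit, and proved comparison and absolute continuity results. They also showed that for $q<q_c$ the reduced limit is the weak limit.

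For $q\ge q_c$ this is no longer true. Mass may be lost, and the loss depends on how the interior and boundary data concentrate together. The dependence of $\sigma^\#$ on the sequence was left undetermined in \cite{BM}, and we know of no formula for it in the literature.

Here we compute the reduced limit of an arbitrary signed sequence for all exponents outside a countable subset of $(q_c,\infty)$. The formulas involve only the masses that the data give to balls or cubes.

Let $B(y,t)=\{x\in\bO:|x-y|<t\}$. For a measure $\lambda\ge0$ put
$$d_\lambda(y,t)=\frac{\lambda(B(y,t))}{\gamma(B(y,t))}.$$
Given a bounded sequence $\{\sigma_n\}$ and $0<r<1$, define
$$\vartheta_{n,r}(y)=\sup_{0<t<r}\frac{\log^+d_{|\sigma_n|}(y,t)}{\log(1/t)} .$$
This is at most $N+1+o(1)$ as $r\to0$, uniformly in $n$ and $y$. After passing to a subsequence, we can choose $r_k\to0$ with two properties. For each $k$, the images of $\sigma_n^\pm$ under $y\mapsto(y,\vartheta_{n,r_k}(y))$ converge weakly to measures $\Pi_k^\pm$. These in turn converge weakly to measures $\Pi^\pm$ on $\bO\times[0,N+1]$. The construction does not involve $q$.

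We call $q$ \emph{exceptional} if $\Pi^++\Pi^-$ charges $\bO\times\{2q'\}$. There are at most countably many exceptional exponents, and none is smaller than $q_c$.

\begin{theorem}\label{t:generic}
Let $\{\sigma_n\}$ and $\Pi^\pm$ be as above. If $q$ is not exceptional and the measures $\sigma_n$ are good for $q$, then $\{\sigma_n\}$ has a reduced limit, and
\begin{equation}\label{generic}
\sigma^\#(E)=(\Pi^+-\Pi^-)\big(E\times[0,2q')\big)\quad\text{for every Borel set }E\subset\bO .
\end{equation}
\end{theorem}

At the critical exponent the absorption is spread over an unbounded number of scales, and the answer has a different form. For $a\in[0,1)^N$ and $j\ge0$, let $\CD_j=\CD_j^a$ be the family of cubes $a+2^{-j}(z+[0,1)^N)$, $z\in\mathbb Z^N$. Let $x_Q$ be the center of $Q$. Put $\chi_Q=1$ if $\bar Q$ meets $\dO$, and $\chi_Q=0$ otherwise. Set
\begin{equation}\label{kappa}
\kappa=(\log2)\Big(\frac2{|S^{N-1}|}\Big)^{q_c}\int_{S^{N-1}}(\theta_N)_+^{\,q_c+1}\,d\theta .
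\end{equation}
Starting from $m_Q^J=\sigma(Q)$ for $Q\in\CD_J$, define $m_Q^J$ for larger cubes by
\begin{equation}\label{tree}
m_Q^J+\kappa\chi_Q\,g(m^J_Q)=\sum_{Q'}m^J_{Q'},
\end{equation}
where $Q'$ runs over the $2^N$ children of $Q$. We write $\E$ for the average over $a\in[0,1)^N$.

\begin{theorem}\label{t:critical}
Let $q=q_c$. For every good measure $\sigma$, the limits $m_Q(\sigma)=\lim_{J\to\infty}m_Q^J$ exist for almost every $a$. If a good sequence $\{\sigma_n\}$ has the reduced limit $\sigma^\#$, then, along a subsequence,
\begin{equation}\label{critical}
\lim_{k\to\infty}\ \limsup_{n\to\infty}\ \E\,\Big|\sum_{Q\in\CD_k}\zeta(x_Q)\,m_Q(\sigma_n)-\int\zeta\,d\sigma^\#\Big|=0
\end{equation}
for every $\zeta\in C(\R^N)$.
\end{theorem}

The last result concerns nonnegative data and covers every exponent, exceptional or not. Let $\CF$ be the set of bounded nonnegative Borel functions on $\Om$. Let $\mathbb G$ be the Green operator, and put $\K^*F=\mathbb G[\vf F]/\vf$. Define the convex functional
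$$J(F,\lambda)=\int_{\bO}(1-\K^*F)_+^{q'}\,d\lambda+c_q\int_\Om F^{q'}d\gamma,\qquad c_q=(q-1)^{1-q'}.$$
The \emph{capacitary limit} of a sequence $\sigma_n\ge0$ on a Borel set $E$ is
$$\Gamma(E)=\inf\Big\{\liminf_{n\to\infty}J(F_n,\sigma_n\one_E):\ F_n\in\CF,\ F_n\to0\text{ in measure}\Big\}.$$

\begin{definition}\label{d:bubble}
Put $\Theta_{n,r}(y)=\sup_{0<t<r}t^{2q'}d_{|\sigma_n|}(y,t)$. The sequence $\{\sigma_n\}$ has no bubbles if
$$\liminf_{r\to0}\ \limsup_{n\to\infty}\ |\sigma_n|\big(\{\ve<\Theta_{n,r}<1/\ve\}\big)=0\quad\text{for every }\ve>0 .$$
\end{definition}

\begin{theorem}\label{t:cap}
Let $q>1$. Let $\sigma_n\ge0$ be a good sequence with weak limit $\sigma$ and reduced limit $\sigma^\#$. If the relative boundary of a Borel set $E\subset\bO$ is $\sigma$-null, then
\begin{equation}\label{twosided}
\Gamma(E)\le\sigma^\#(E)\le C\,\Gamma(E),
\end{equation}
where $C$ depends only on $\Om$, $\vf$ and $q$. If the sequence has no bubbles, then $\sigma^\#(E)=\Gamma(E)$.
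\end{theorem}

At an exceptional exponent $q>q_c$ we have no formula for signed data, and for nonnegative data with bubbles we prove only \eqref{twosided}. A typical sequence with bubbles consists of masses $n^{1-N}$ spread over $n^{N-1}$ well separated boundary discs of radius $r_n$, where $r_n^{N+1-2q'}=n^{1-N}$. After rescaling, each disc gives a nonlinear problem in a half-space, so we do not expect a closed formula in that case.

Several tools are borrowed. Testing with powers of capacitary potentials goes back to \cite{BP} and was adapted to the boundary in \cite{DK,MV1}. The pointwise bounds for potentials follow Hedberg \cite{H}. The quantity $\Gamma$ is modeled on the ``strange term'' of \cite{CMu,DM}. Recursions on trees similar to \eqref{tree} occur in the work of Lyons \cite{Ly} and Pemantle and Peres \cite{PP} on capacities. The slow logarithmic loss of a single charge at a critical exponent appears in \cite{V}, and averaging over dyadic grids in \cite{GJ}.

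\section{\bf Definitions and auxiliary results}
The letters $C,c$ denote positive constants depending only on $\Om$, $\vf$, $q$ and fixed exponents. Any further dependence is shown by a subscript. We put $\omega=-\Delta\vf\ge0$.

An admissible $\vf$ is $\int_0^{\rho}\chi(t)e^{-At}dt$. Here $\chi$ is a smooth nonincreasing cutoff with small support, equal to $1$ near $0$, and $A$ is large.

Let $G$ and $P$ be the Green and Poisson kernels. Put $K(x,y)=G(x,y)/\vf(y)$ for $y\in\Om$ and $K(x,y)=P(x,y)$ for $y\in\dO$. Define $\K\sigma(x)=\int K(x,y)\,d\sigma(y)$. Then $\K^*F(y)=\int K(x,y)F(x)\,d\gamma(x)$.

We shall use the following known facts.

\begin{proposition}\label{p:known}
\noindent$(i)$ The good measures form a vector space. If $\sigma$ is good and $|\tilde\sigma|\le|\sigma|$, then $\tilde\sigma$ is good. If $q\ge q_c$, a good measure has no atom on $\dO$.

\noindent$(ii)$ The map $\sigma\mapsto u_\sigma$ is order preserving. We have $u_\sigma=\K[\sigma-g(u_\sigma)\gamma]$ and $|u_\sigma|\le u_{|\sigma|}\le\K|\sigma|$. For nonnegative test functions $\zeta$,
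\begin{equation}\label{kato}
\int_\Om\big(-|u_\sigma-u_{\tilde\sigma}|\Delta\zeta+|g(u_\sigma)-g(u_{\tilde\sigma})|\zeta\big)dx\le\int\frac\zeta\vf\,d|\sigma-\tilde\sigma| .
\end{equation}
In particular,
\begin{equation}\label{mass}
\int|u_\sigma|\,\omega\,dx+\int|u_\sigma|^qd\gamma\le\|\sigma\|,\quad\text{with equality if }\sigma\ge0 .
\end{equation}

\noindent$(iii)$ The operator $\K$ is injective and is bounded into $L^s(\Om)$ for $1\le s<N/(N-1)$. It maps weakly convergent sequences to sequences converging in $L^1(\Om)$.

\noindent$(iv)$ Every good sequence has a subsequence with a reduced limit. If $u_n=u_{\sigma_n}\to u=u_{\sigma^\#}$ in $L^1(\Om)$, then
\begin{equation}\label{defect}
\sigma_n-g(u_n)\gamma\wto\sigma^\#-g(u)\gamma .
\end{equation}
If two good sequences have reduced limits and $0\le\tilde\sigma_n-\sigma_n\wto\lambda$, then $0\le\tilde\sigma^\#-\sigma^\#\le\lambda$.
\end{proposition}

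For (i) see \cite{BP,GV,MV1}, and for (ii) and (iii) see \cite{MV2}. Part (iv) is contained in \cite[Theorem 4.1 and Lemma 4.4]{BM}. By approximation, \eqref{weak} and \eqref{kato} extend to test functions in $W^{2,p}\cap W_0^{1,p}$ with $p$ large.

\begin{lemma}\label{l:local}
Let $\{\sigma_n\}$ be a good sequence with reduced limit $\sigma^\#$.

\noindent$(i)$ If $\{\tilde\sigma_n\}$ has the reduced limit $\tilde\sigma^\#$ and $|\sigma_n-\tilde\sigma_n|\wto\lambda$, then $|\sigma^\#-\tilde\sigma^\#|\le\lambda$.

\noindent$(ii)$ If $|\sigma_n|\wto\lambda$ and $|\sigma_n|\one_{A_n}\wto\lambda\one_A$ for some Borel sets $A_n$ and $A$, then $\{\sigma_n\one_{A_n}\}$ has the reduced limit $\sigma^\#\one_A$.
\end{lemma}

\begin{proof}
For (i), compare both sequences with $\{\sigma_n\vee\tilde\sigma_n\}$ using Proposition \ref{p:known}(iv). For (ii), let $\tau$ be the reduced limit of a subsequence of $\{\sigma_n\one_{A_n}\}$. By (i), $|\tau|\le\lambda\one_A$ and $|\sigma^\#-\tau|\le\lambda\one_{\bO\setminus A}$. Hence $\tau=\sigma^\#\one_A$.
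\end{proof}

Put $R=2\operatorname{diam}\Om$. For $0<t\le R$ we have $\gamma(B(y,t))\asymp t^N(t+\rho(y))$. Thus $\gamma$ is doubling, and the maximal operator $\CM\lambda=\sup_td_\lambda(\cdot,t)$ is of weak type $(1,1)$ and bounded on $L^p(\gamma)$ for $p>1$. We write $\CM F$ for $\CM(F\gamma)$. The kernel satisfies
\begin{align}
K(x,y)&\asymp\rho(x)\int_{|x-y|}^R\frac{dt}{t^{N-1}(t+\rho(y))^2},\label{K1}\\
|\nabla_yK(x,y)|&\le\frac{C\rho(x)}{|x-y|^{N-1}(|x-y|+\rho(y))^2}.\label{K2}
\end{align}
The first relation is the classical two-sided estimate of $G$ and $P$; see \cite{CZ}. When $|x-y|\le\rho(y)/2$, the second follows from $|\nabla_yG|\le C|x-y|^{1-N}$ and \eqref{K1}. Otherwise it follows from Schauder estimates for $G(x,\cdot)$ in $B(y,|x-y|/2)$, where this function is harmonic and bounded by $C\rho(x)|x-y|^{1-N}$.

Since $\rho(x)\le|x-y|+\rho(y)$, \eqref{K1} gives
\begin{equation}\label{riesz}
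\K\lambda(x)\le C\int_0^Rd_\lambda(x,t)\,t\,dt,\qquad \K^*F\le C\CM F .
\end{equation}

\begin{lemma}\label{l:light}
Let $s>2$. Suppose that $\lambda\ge0$ is concentrated on points $y$ such that $d_\lambda(y,t)\le At^{-s}$ for $0<t<r$. Then, for all $x\in\bO$ and $0<t\le R$,
\begin{equation}\label{hedberg}
\begin{aligned}
d_\lambda(x,t)&\le CAt^{-s}+C_r\|\lambda\|,\\
\K\lambda&\le CA^{2/s}(\CM\lambda)^{1-2/s}+C_r\|\lambda\| .
\end{aligned}
\end{equation}
Suppose further that $s<2q'$, that $\sigma_n\wto\sigma$ is a good sequence, and that every $|\sigma_n|$ satisfies the hypothesis with the same $A$ and $r$. Then the reduced limit of $\{\sigma_n\}$ is $\sigma$.
\end{lemma}

\begin{proof}
If $t<r/2$ and $\lambda(B(x,t))>0$, then $B(x,t)\subset B(y,2t)$ for a point $y$ as in the hypothesis. This gives the first bound, which is trivial for $t\ge r/2$. The second follows from \eqref{riesz} by integrating $\min\{\CM\lambda,CAt^{-s}\}\,t$.

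In the last assertion, $|u_{\sigma_n}|\le\K|\sigma_n|$ is bounded in weak $L^{s/(s-2)}(\gamma)$, and $s/(s-2)>q$. So $\{g(u_{\sigma_n})\}$ is uniformly integrable, and \eqref{defect} gives $\sigma^\#=\sigma$.
\end{proof}

\section{\bf Capacitary estimates}
For $\lambda\ge0$ and $F\in\CF$ put
$$\CC(\lambda)=\inf_{F\in\CF}J(F,\lambda),\qquad [F]=\sup_{y\in\bO,\ 0<t\le R}t^2d_{F\gamma}(y,t).$$
Clearly $\CC$ is nondecreasing and $\CC(\lambda+\tilde\lambda)\le\CC(\lambda)+\|\tilde\lambda\|$.

\begin{lemma}\label{l:psi}
Let $F\in\CF$ and $\psi=1-\K^*F$. Then $\psi$ is Lipschitz on $\bO$ and
\begin{equation}\label{grad}
|\nabla\psi|^2\le C\min\{1-\psi,[F]\}\,\CM F .
\end{equation}
If $\Phi$ is of class $C^2$, then $\vf\Phi(\psi)$ is an admissible test function, and
\begin{equation}\label{chain}
-\Delta\big(\vf\Phi(\psi)\big)=\omega\big[\Phi(\psi)+(1-\psi)\Phi'(\psi)\big]-\vf\Phi'(\psi)F-\vf\Phi''(\psi)|\nabla\psi|^2 .
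\end{equation}
\end{lemma}

\begin{proof}
By \eqref{K1} and \eqref{K2}, $|\nabla_yK|$ is bounded both by $CK/|x-y|$ and by $C|x-y|/\gamma(B(y,|x-y|))$. Splitting the integral for $\nabla\psi(y)$ at $|x-y|=t$, we get
$$|\nabla\psi|\le Ct\,\CM F+Ct^{-1}\min\{\K^*F,[F]\}.$$
Optimizing in $t$ gives \eqref{grad}. Identity \eqref{chain} follows from $-\Delta(\vf\psi)=\omega-\vf F$. Its right side is bounded, so $\vf\Phi(\psi)\in W^{2,p}\cap W^{1,p}_0$ for all $p<\infty$.
\end{proof}

For $0<\delta\le1/4$ choose a smooth convex function $\eta$ such that
$$(t-\delta)_+\le\eta(t)\le t_+,\qquad0\le\eta'\le1,\qquad\eta''\le C_\delta .$$
Put $\Phi_\delta=\eta^{q'}$. Since $\eta\ge0$, we have $(\eta')^2\le C_\delta\eta$. Therefore $\Phi_\delta\in C^2$ and
\begin{equation}\label{Phi}
0\le\Phi_\delta'\le q'\Phi_\delta^{1/q},\qquad0\le\Phi_\delta''\le C_\delta\Phi_\delta^{1/q}.
\end{equation}
The constant $c_q$ is the sharp one in Young's inequality
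$$Y(a,b):=a^q-q'ab+c_qb^{q'}\ge0,\qquad a,b\ge0 .$$

\begin{lemma}\label{l:key}
Let $\lambda\ge0$, and let $0\le w\in L^q(\gamma)\cap L^s(\Om)$ for some $s>1$. Suppose that
$$\int_\Om(-w\Delta\zeta+w^q\zeta)\,dx\le\int\frac\zeta\vf\,d\lambda$$
for all nonnegative test functions. Let $F\in\CF$, $\psi=1-\K^*F$, and $\beta=\min\{1,[F]\}$. Then there is a function $H$ with $F\le H\le F+C_\delta\beta\,\CM F$ such that
\begin{equation}\label{key}
\int w\,\Phi_\delta(\psi)\,\omega\,dx+\int Y\big(w\Phi_\delta(\psi)^{1/q},H\big)d\gamma\le(1+C_\delta\beta)^{q'}J(F,\lambda).
\end{equation}
Moreover,
\begin{equation}\label{small}
\int\min\{w,1\}^qd\gamma\le C\,\CC(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Put $H=F+C_\delta|\nabla\psi|^2\one_{\{\psi>0\}}$. The bound on $H$ follows from \eqref{grad}. Test with $\vf\Phi_\delta(\psi)$. Using \eqref{chain}, \eqref{Phi} and $\psi\le1$, we obtain
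$$\int w\Phi_\delta\,\omega\,dx+\int w^q\Phi_\delta\,d\gamma\le\int\psi_+^{q'}d\lambda+q'\int w\Phi_\delta^{1/q}H\,d\gamma .$$
Add $c_q\int H^{q'}d\gamma$ to both sides. By the maximal theorem, $\|H\|_{L^{q'}(\gamma)}\le(1+C_\delta\beta)\|F\|_{L^{q'}(\gamma)}$. This gives \eqref{key}.

Now take $\delta=1/4$. Since $a^q\le2Y(a,b)+Cb^{q'}$, we get
$$\int_{\{\psi\ge1/2\}}w^qd\gamma\le CJ(F,\lambda).$$
By \eqref{riesz}, $\gamma(\{\psi<1/2\})\le C\int F^{q'}d\gamma$. Taking the infimum over $F$ proves \eqref{small}.
\end{proof}

\begin{lemma}\label{l:heavy}
Let $\lambda\ge0$, $A>0$ and $r\le R/20$. Let $S$ be the set of points $y$ such that $t^{2q'}d_\lambda(y,t)>A$ for some $t<r$. Then $\CC(\lambda\one_S)\le C\|\lambda\|/A$.
\end{lemma}

\begin{proof}
By Vitali's covering lemma there are disjoint balls $B_i=B(y_i,t_i)$ such that the balls $5B_i$ cover $S$ and $t_i^{-2q'}\gamma(B_i)\le\lambda(B_i)/A$. For $y\in5B_i$, \eqref{K1} gives
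$$\K^*\one_{B_i}(y)\ge\frac c{t_i^{N-2}(t_i+\rho(y_i))^2}\int_{B_i}\rho^2dx\ge c\,t_i^2 .$$
So $F=c^{-1}\sum_{i\le I}t_i^{-2}\one_{B_i}$ satisfies $\K^*F\ge1$ on $\bigcup_{i\le I}5B_i$. Also $\int F^{q'}d\gamma\le C\|\lambda\|/A$. Let $I\to\infty$.
\end{proof}

The next lemma allows us to discard parts of the data that have small capacity, even if their mass is large.

\begin{lemma}\label{l:remove}
Let $\{\sigma_n\}$ be a good sequence with reduced limit $\sigma^\#$. Let $S_{n,j}$ be Borel sets such that
$$\lim_{j\to\infty}\limsup_{n\to\infty}\CC(|\sigma_n|\one_{S_{n,j}})=0 .$$
Suppose that, for each $j$, the sequence $\sigma_{n,j}=\sigma_n\one_{\bO\setminus S_{n,j}}$ has a reduced limit $\sigma_j^\#$. Then $\sigma_j^\#\wto\sigma^\#$.
\end{lemma}

\begin{proof}
We have $|g(a)-g(b)|\ge2g(|a-b|/2)$. So, by \eqref{kato}, the function $w=|u_{\sigma_n}-u_{\sigma_{n,j}}|/2$ satisfies the hypothesis of Lemma \ref{l:key} with $\lambda=|\sigma_n|\one_{S_{n,j}}$. By \eqref{small}, $u_{\sigma_j^\#}\to u_{\sigma^\#}$ in measure.

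Along a subsequence, $u_{|\sigma_n|}$ converges to some $\bar u\in L^1(\Om)\cap L^q(\gamma)$, and $|u_{\sigma_j^\#}|\le\bar u$ for all $j$. By dominated convergence we can pass to the limit in \eqref{weak}. The conclusion follows because the norms $\|\sigma_j^\#\|$ are bounded and the functions $\zeta/\vf$ are dense in $C(\bO)$.
\end{proof}

\section{\bf Reduced limit for non-exceptional exponents}

\begin{proof}[Proof of Theorem \ref{t:generic}]
It suffices to prove \eqref{generic} for every subsequence that has a reduced limit. Write $\Pi=\Pi^+-\Pi^-$ and $\bar\Pi=\Pi^++\Pi^-$, and define $\Pi_k$, $\bar\Pi_k$ in the same way.

Choose $2<s_j<2q'<s_j'$, with $s_j$ and $s_j'$ tending to $2q'$, such that $\bO\times\{s_j,s_j'\}$ is null for $\bar\Pi$ and for every $\bar\Pi_k$. Since $q$ is not exceptional, $\bar\Pi(\bO\times[s_j,s_j'])\to0$. We can therefore choose $k=k(j)\to\infty$ so fast that
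$$r_k^{\,s_j'-2q'}\to0,\qquad\bar\Pi_k(\bO\times[s_j,s_j'])\to0,\qquad\Pi_k(\cdot\times[0,s_j])\wto\Pi(\cdot\times[0,2q')).$$

Put $S_{n,j}=\{\vartheta_{n,r_k}>s_j\}$. Off this set, $d_{|\sigma_n|}(y,t)\le t^{-s_j}$ for $t<r_k$. By Lemma \ref{l:light}, the reduced limit of $\{\sigma_n\one_{\bO\setminus S_{n,j}}\}$ is its weak limit, which is $\Pi_k(\cdot\times[0,s_j])$.

If $\vartheta_{n,r_k}(y)>s_j'$, then $t^{2q'}d_{|\sigma_n|}(y,t)>r_k^{\,2q'-s_j'}$ for some $t<r_k$. Hence Lemma \ref{l:heavy} gives
$$\limsup_{n\to\infty}\CC(|\sigma_n|\one_{S_{n,j}})\le\bar\Pi_k(\bO\times[s_j,s_j'])+Cr_k^{\,s_j'-2q'}\sup_n\|\sigma_n\| .$$
The right side tends to $0$, and Lemma \ref{l:remove} yields \eqref{generic}.
\end{proof}

\Remark If $q<q_c$, then $2q'>N+1$, and \eqref{generic} says that no mass is lost. This is the power case of \cite[Theorem 5.1]{BM}.

\section{\bf Reduced limit of a sequence of nonnegative pairs}

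\begin{proof}[Proof of Theorem \ref{t:cap}]
Put $\lambda_n=\sigma_n\one_E$. By Lemma \ref{l:local}, this sequence has the reduced limit $\lambda^\#=\sigma^\#\one_E\ge0$. Let $u_n=u_{\lambda_n}$ and $u=u_{\lambda^\#}$. By \eqref{mass},
$$\sigma^\#(E)=\int u\,\omega\,dx+\int u^qd\gamma .$$

\smallskip\noindent\emph{Step 1: the lower bound.}
Choose $L_n\to\infty$ slowly and then $T_n$ large, so that the sets $A_n=\{L_n<u_n<T_n\}$ satisfy
$$\limsup_{n\to\infty}\int_{\Om\setminus A_n}u_n^q\,d\gamma\le\int u^qd\gamma .$$
Put $V_n=q\,u_n^{q-1}\one_{A_n}$. Let $\vf\phi_n$ be the solution of $-\Delta\zeta+V_n\zeta=\omega$ that vanishes on $\dO$. Then $\phi_n=1-\K^*(V_n\phi_n)\le1$, and $\inf\phi_n>0$ by Hopf's lemma. Testing \eqref{weak} with $\vf\phi_n$ gives
\begin{equation}\label{lin}
\int\phi_n\,d\lambda_n+(q-1)\int_{A_n}u_n^q\phi_n\,d\gamma=\int u_n\omega\,dx+\int_{\Om\setminus A_n}u_n^q\phi_n\,d\gamma .
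\end{equation}

Put $F_n=(q-1)u_n^{q-1}\phi_n^{1/q'}\one_{A_n}$. Apply \eqref{chain} to $\psi=\phi_n$ and the concave function $\Phi(t)=t^{1/q'}$. Since $\Phi(t)+(1-t)\Phi'(t)\ge1$, we obtain
$$-\Delta(\vf\phi_n^{1/q'})\ge\omega-\vf F_n .$$
Hence $1-\K^*F_n\le\phi_n^{1/q'}$. Also $c_qF_n^{q'}=(q-1)u_n^q\phi_n\one_{A_n}$. Thus $J(F_n,\lambda_n)$ is at most the left side of \eqref{lin}. As $F_n\to0$ in measure, it follows that $\Gamma(E)\le\sigma^\#(E)$.

\smallskip\noindent\emph{Step 2: the upper bound.}
Let $F_n\to0$ in measure, with $J(F_n,\lambda_n)$ bounded. Then $F_n\to0$ in $L^1(\gamma)$, so $\CM F_n\to0$ in measure. Apply Lemma \ref{l:key} to $w=u_n$. The corresponding functions satisfy $\psi_n\to1$ and $H_n\to0$ in measure. Since $Y\ge0$, Fatou's lemma gives
\begin{equation}\label{upper}
(1-\delta)^{q'}\|\lambda^\#\|\le\liminf_{n\to\infty}\big(1+C_\delta\min\{1,[F_n]\}\big)^{q'}J(F_n,\lambda_n).
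\end{equation}
Taking $\delta=1/4$ completes the proof of \eqref{twosided}.

\smallskip\noindent\emph{Step 3: sequences without bubbles.}
Let $F_n\to0$ in measure. Passing to a subsequence, assume that $J(F_n,\lambda_n)\to J_\infty<\infty$. We must show that $\|\lambda^\#\|\le J_\infty$.

Choose $r_j\to0$ such that
$$\limsup_{n\to\infty}\sigma_n(\{1/j<\Theta_{n,r_j}<j\})\le1/j .$$
Let $\lambda_{n,j}$ be the restriction of $\lambda_n$ to $\{\Theta_{n,r_j}\le1/j\}$. We may assume that each sequence $\{\lambda_{n,j}\}_n$ has a reduced limit $\lambda_j^\#$. By Lemmas \ref{l:heavy} and \ref{l:remove}, $\|\lambda_j^\#\|\to\|\lambda^\#\|$.

Fix $j$, and define $A$ by $q'A^{1-q'}=c_q$. Write $F_n=F_n'+F_n''$, where $F_n''$ is the part of $F_n$ on the set $\{F_n>A(\K\lambda_{n,j})^{q-1}\}$. Removing $F_n''$ increases the first term of $J(F_n,\lambda_{n,j})$ by at most
$$q'\int\K^*F_n''\,d\lambda_{n,j}=q'\int F_n''\,\K\lambda_{n,j}\,d\gamma\le c_q\int(F_n'')^{q'}d\gamma .$$
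It decreases the second term by exactly the last quantity. Hence $J(F_n',\lambda_{n,j})\le J(F_n,\lambda_n)$.

We claim that $\limsup_n[F_n']\le Cj^{1-q}$. In the next three displays, $C_j$ may depend on $r_j$ and $\sup_n\|\sigma_n\|$. By \eqref{hedberg} with $s=2q'$,
$$F_n'\le Cj^{-(q-1)/q'}(\CM\lambda_{n,j})^{1/q'}+C_j .$$
Let $B=B(y,t)$. Apply Kolmogorov's inequality to the part of $\lambda_{n,j}$ in $2B$, and estimate the maximal function of the rest pointwise. Together with \eqref{hedberg}, this gives
$$\frac1{\gamma(B)}\int_B(\CM\lambda_{n,j})^{1/q'}d\gamma\le C\sup_{t'\ge t}d_{\lambda_{n,j}}(y,t')^{1/q'}\le Cj^{-1/q'}t^{-2}+C_j .$$
Therefore
$$t^2d_{F_n'\gamma}(y,t)\le Cj^{1-q}+C_jt^2 .$$
On the other hand, for each $t_0>0$ the left side tends to $0$ uniformly for $t\ge t_0$, because $F_n'\to0$ in $L^1(\gamma)$. This proves the claim.

Now \eqref{upper}, applied to $\lambda_{n,j}$ and $F_n'$, gives
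$$(1-\delta)^{q'}\|\lambda_j^\#\|\le(1+C_\delta j^{1-q})^{q'}J_\infty .$$
Let $j\to\infty$ and then $\delta\to0$.
\end{proof}

\Remark If $\ve<\Theta_{n,r}<1/\ve$, then $|\vartheta_{n,r}-2q'|\le\log\ve/\log r$. So there are no bubbles when $q$ is not exceptional. For $q=q_c$ we have
$$t^{2q'}d_{\sigma_n}(y,t)\asymp\frac t{t+\rho(y)}\,\sigma_n(B(y,t)).$$
So in that case there are no bubbles if $\sigma$ has no atom on $\dO$.

\section{\bf Critical problem}
In this section $q=q_c$, so that $2q'=(N-1)q=N+1$. Note that $q\le2$ if $N\ge3$, and $q=3$ if $N=2$. The side of a cube is denoted by $\ell$. We only consider $\ell\le2^{-k_0}$, where $k_0$ is large and depends on $\Om$.

Every measure $\lambda\ge0$ satisfies $d_\lambda(x,t)\le C\|\lambda\|t^{-2q'}$. As in Lemma \ref{l:light}, $\K\lambda$ has norm at most $C\|\lambda\|$ in weak $L^q(\gamma)$. Thus, for every Borel set $A$,
\begin{equation}\label{weakq}
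\int_A(\K\lambda)^pd\gamma\le C\|\lambda\|^p\gamma(A)^{1-p/q},\qquad0<p<q .
\end{equation}

Put $K_y=K(\cdot,y)$ and $A(y,\ell)=\{x\in\Om:\ell/2\le|x-y|<\ell\}$. Fix $c_1\in(0,1/8)$ so small that any $y,z\in\bO$ with $|z-y|\le c_1\ell$ are joined in $\bO$ by a curve of length at most $C|z-y|\le\ell/4$.

\begin{lemma}\label{l:kernel}
Let $\rho(y)\le c_1\ell$. On $A(y,\ell)$ we have $K_y\asymp\rho\,\ell^{-N}$, and
\begin{equation}\label{ratio}
|K_z/K_y-1|\le C|z-y|/\ell\quad\text{if }|z-y|\le c_1\ell .
\end{equation}
Furthermore,
\begin{equation}\label{annulus}
\Big|\int_{A(y,\ell)}K_y^q\,d\gamma-\kappa\Big|\le C\big(\ell+\rho(y)/\ell\big).
\end{equation}
\end{lemma}

\begin{proof}
The first two assertions follow from \eqref{K1} and \eqref{K2}. In \eqref{annulus}, replacing $y$ by its nearest boundary point changes the integral by $O(\rho(y)/\ell)$. So assume that $y\in\dO$. Let $e$ be the inner normal at $y$, and put $\xi=x-y$.

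The kernel $P(x,y)$ lies between the Poisson kernel of an interior tangent ball and that of the complement of an exterior tangent ball. If the balls have radius $r_0$, these kernels are
$$\frac{2\,\xi\cdot e\mp|\xi|^2/r_0}{|S^{N-1}|\,|\xi|^N}.$$
Outside the interior ball the lower bound is nonpositive, so both bounds hold throughout $\Om$. Also $\vf(x)=\xi\cdot e+O(|\xi|^2)$. Integration in polar coordinates gives $\kappa+O(\ell)$, because $(N-1)q=N+1$.
\end{proof}

We show that the true solution satisfies \eqref{tree} up to a summable error. Let $\sigma\ne0$ be good, let $u=u_\sigma$, and put
$$\tau=\sigma-g(u)\gamma,\qquad\Lambda=|\sigma|+|g(u)|\gamma,\qquad h=\K\Lambda .$$
Then $u=\K\tau$, $|\tau|\le\Lambda$, $|u|\le h$ and $\|\Lambda\|\le2\|\sigma\|$.

We charge the absorption at $x$ to the points $y$, in proportion to their contribution to $h(x)$. That is, we define a signed measure on $\Om\times\bO$ by
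$$d\pi(x,y)=\frac{g(u(x))}{h(x)}K(x,y)\,d\gamma(x)\,d\Lambda(y).$$
The first marginals of $\pi$ and $|\pi|$ are $g(u)\gamma$ and $|g(u)|\gamma$. For a cube $Q$ of side $\ell$ put
\begin{align*}
\tilde m_Q&=\sigma(Q)-\pi(\{y\in Q,\ |x-y|<\ell\}),\\
e_Q&=\sum_{Q'}\tilde m_{Q'}-\tilde m_Q-\kappa\chi_Qg(\tilde m_Q).
\end{align*}

The errors $e_Q$ will be controlled by the functions
$$M(y,r)=\int\frac{r\,d\Lambda(z)}{r+|z-y|},\qquad W(y,r)=r\,\partial_rM=\int\frac{r|z-y|\,d\Lambda(z)}{(r+|z-y|)^2}.$$
Both change by a bounded factor when $r$ is doubled. This gives the telescoping estimate
\begin{equation}\label{telescope}
\sum_{j\ge k}(M^{q-2}W)(y,2^{-j})\le C\int_0^{2^{-k}}M^{q-2}\partial_rM\,dr\le CM(y,2^{-k})^{q-1}.
\end{equation}
We also use the fact that two points $y,z$ lie in different cubes of side $\ell$ with probability at most $C|z-y|/\ell$.

\begin{proposition}\label{p:error}
For $k\ge k_0$,
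$$\E\sum_{j\ge k}\sum_{Q\in\CD_j}|e_Q|\le C\|\sigma\|\,\ve_k,$$
where
$$\ve_k=\sup_{y\in\bO}M(y,2^{-k/2})^{q-1}+\|\sigma\|^{q-1}2^{-k/(4q')}.$$
\end{proposition}

\begin{proof}
Cubes with $\Lambda(Q)=0$ have $e_Q=0$. For the others, put
$$I(y,\ell)=\int_{A(y,\ell)}\frac{g(u)}hK_y\,d\gamma,\qquad X(y,\ell)=I(y,\ell)-\kappa\chi_Q\frac{g(\tau(Q))}{\Lambda(Q)},$$
where $Q$ is the cube of side $\ell$ containing $y$. Then
\begin{equation}\label{split}
e_Q=\int_QX(y,\ell)\,d\Lambda(y)+\kappa\chi_Q\big(g(\tau(Q))-g(\tilde m_Q)\big).
\end{equation}
In Steps 1 and 2 we prove that $\sum_{j\ge k}\E|X(y,2^{-j})|\le C\ve_k$ for $\Lambda$-almost every $y$. Step 3 treats the last term of \eqref{split}.

\smallskip\noindent\emph{Step 1: scales with $\rho(y)\le c_1\ell$.}
Write $A=A(y,\ell)$, $M=M(y,\ell)$ and $W=W(y,\ell)$. For $x\in A$ put
$$b(x)=\int\Big|\frac{K(x,z)}{K_y(x)}-\one_Q(z)\Big|\,d\Lambda(z).$$
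Then $|u-\tau(Q)K_y|$ and $|h-\Lambda(Q)K_y|$ are at most $bK_y$. Moreover $h+\Lambda(Q)K_y\asymp(\Lambda(Q)+b)K_y$.

For $|s|\le t$ and $|s'|\le t'$ we have
$$\Big|\frac{g(s)}t-\frac{g(s')}{t'}\Big|\le C(t+t')^{q-2}\big(|s-s'|+|t-t'|\big).$$
This follows from the mean value theorem if $t/2\le t'\le2t$. Otherwise the right side is comparable to $(t+t')^{q-1}$, and the inequality is obvious. Consequently,
\begin{equation}\label{Ierr}
\Big|I(y,\ell)-\frac{g(\tau(Q))}{\Lambda(Q)}\int_AK_y^q\,d\gamma\Big|\le C\int_A(\Lambda(Q)+b)^{q-2}\,b\,K_y^q\,d\gamma .
\end{equation}

Let $p=\max\{1,q-1\}$, and let $\|\cdot\|_p$ be the $L^p$ norm for the measure $K_y^q\gamma$ on $A$. This measure has mass at most $C$. We estimate the integrand of $b$ in three ranges.
\begin{itemize}
\item If $|z-y|<c_1\ell$, it is at most $C|z-y|/\ell+\one_{\{z\notin Q\}}$, by \eqref{ratio}.
\item If $|z-y|>2\sqrt N\ell$, then $z\notin Q$, and it is at most $C\ell/|z-y|$, by \eqref{K1}.
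\item In the remaining range its norm is at most $C$. Indeed, by \eqref{weakq},
$$\|K_z/K_y\|_p^p\le C\ell^{(1-N)(q-p)}\gamma(A)^{1-p/q}\le C .$$
\end{itemize}
By Minkowski's inequality,
$$\|b\|_p\le CW',\qquad\text{where }W'=W+\Lambda\big(B(y,c_1\ell)\setminus Q\big).$$
From the definitions, $\Lambda(Q)+W'\asymp M$ and $\E W'\le CW$.

If $q\le2$, the function $t\mapsto(\Lambda(Q)+t)^{q-2}t$ is increasing and concave, and we apply Jensen's inequality. If $q=3$, it equals $\Lambda(Q)t+t^2$, and $p=2$. In both cases the right side of \eqref{Ierr} is at most
$$C(\Lambda(Q)+W')^{q-2}W'\le CM^{q-2}W' .$$

Next, $|g(\tau(Q))|/\Lambda(Q)\le CM^{q-1}$. The probability that $\chi_Q=0$ is at most $C\rho(y)/\ell$. Using \eqref{annulus}, we obtain
$$\E|X(y,\ell)|\le CM^{q-2}W+CM^{q-1}\big(\ell+\rho(y)/\ell\big).$$
By \eqref{telescope}, the sum over dyadic $\ell$ with $\rho(y)/c_1\le\ell\le2^{-k}$ is at most $CM(y,2^{-k})^{q-1}$.

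\smallskip\noindent\emph{Step 2: scales with $\rho(y)>c_1\ell$.}
Write $\rho=\rho(y)$ and $A=A(y,\ell)$. Since $\chi_Q=1$ implies $\rho\le\sqrt N\ell$, the second term of $X$ occurs at a bounded number of these scales. It contributes at most $CM(y,2^{-k})^{q-1}$.

To estimate $I$, split $\Lambda$ into its parts inside and outside $B(y,2\rho/c_1)$. The inner part has mass at most $CM(y,\rho)$. By \eqref{K1}, the potential of the outer part is at most $C\rho^{1-N}M(y,\rho)$ on $A$. Since $\gamma(A)\le C\rho\,\ell^N$, \eqref{weakq} yields
$$\int_Ah^{q-1}d\gamma\le CM(y,\rho)^{q-1}(\rho\,\ell^N)^{1/q}.$$
On $A$ we have $|g(u)|/h\le h^{q-1}$ and $K_y\le C\rho^{-1}\ell^{2-N}\log(2+\rho/\ell)$. Hence
$$|I(y,\ell)|\le CM(y,\rho)^{q-1}(\ell/\rho)^{1/q'}\log(2+\rho/\ell).$$
The sum over the scales in question is at most
$$CM(y,\rho)^{q-1}\min\{1,2^{-k}/\rho\}^{1/(2q')}.$$
This is at most $C\ve_k$, as one sees by distinguishing the cases $\rho\le2^{-k/2}$ and $\rho>2^{-k/2}$.

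\smallskip\noindent\emph{Step 3: the last term of \eqref{split}.}
Let $\chi_Q=1$. Both $|\tau(Q)|$ and $|\tilde m_Q|$ are at most $\Lambda(3Q)$. Also
$$\tilde m_Q-\tau(Q)=\pi(\{x\in Q\})-\pi(\{y\in Q,\ |x-y|<\ell\}).$$
Therefore $|g(\tau(Q))-g(\tilde m_Q)|\le C\Lambda(3Q)^{q-1}(\alpha_Q+\beta_Q)$, where
\begin{align*}
\alpha_Q&=|\pi|(\{|x-y|<\ell,\ \text{exactly one of $x,y$ lies in }Q\}),\\
\beta_Q&=|\pi|(\{x\in Q,\ |x-y|\ge\ell\}).
\end{align*}

For a given pair $(x,y)$, the expected number of dyadic scales $\ell>|x-y|$ at which the two points are separated is at most $C$. Since $\Lambda(3Q)^{q-1}\le C\ve_k$, the terms with $\alpha_Q$ contribute at most $C\ve_k\|\sigma\|$.

For $x\in Q$ we have $\rho(x)\le\sqrt N\ell$, and \eqref{K1} gives
$$\int_{|y-x|\ge\ell}K(x,y)\,d\Lambda(y)\le C\rho(x)\ell^{-N}W(x,\ell),\qquad h(x)\ge c\rho(x)\ell^{-N}\Lambda(3Q).$$
Moreover $\Lambda(3Q)+W(x,\ell)\asymp M(x,\ell)$. It follows that
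\begin{align*}
\Lambda(3Q)^{q-1}\beta_Q&\le C\int_Q\Lambda(3Q)^{q-1}\min\Big\{1,\frac{W(x,\ell)}{\Lambda(3Q)}\Big\}\,d\Lambda(x)\\
&\le C\int_Q(M^{q-2}W)(x,\ell)\,d\Lambda(x).
\end{align*}
By \eqref{telescope}, these terms also contribute at most $C\ve_k\|\sigma\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:critical}]
\emph{Step 1: existence of $m_Q$.}
The inverse $T$ of the map $t\mapsto t+\kappa g(t)$ is $1$-Lipschitz. Hence
$$\sum_{Q\in\CD_k}|m_Q^J-\tilde m_Q|\le\sum_{Q\in\CD_J}|\sigma(Q)-\tilde m_Q|+\sum_{j\ge k}\sum_{Q\in\CD_j}|e_Q| .$$
The first sum on the right is at most $|\pi|(\{|x-y|<2^{-J}\})$, which tends to $0$. By Proposition \ref{p:error}, the last series converges for almost every $a$. For such $a$,
$$\lim_{k\to\infty}\ \limsup_{J,J'\to\infty}\ \sum_{Q\in\CD_k}|m_Q^J-m_Q^{J'}|=0 .$$
Since $T$ is $1$-Lipschitz, the inner upper limit is nondecreasing in $k$. So it vanishes for every $k$, and the limits $m_Q(\sigma)$ exist. We also obtain
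\begin{equation}\label{close}
\E\sum_{Q\in\CD_k}|m_Q(\sigma)-\tilde m_Q|\le C\|\sigma\|\ve_k,\qquad|m_Q(\sigma)-m_Q(\tilde\sigma)|\le|\sigma-\tilde\sigma|(Q).
\end{equation}

Now pass to a subsequence such that $|\sigma_n|\wto\lambda$ and $\sigma_n\wto\sigma$. For almost every $a$, the boundaries of all the cubes are $\lambda$-null. We first prove \eqref{critical} in three special cases.

\smallskip\noindent\emph{Step 2: $\lambda$ has no atoms.}
We may assume that $\lambda\ne0$. Attach the index $n$ to the objects built from $\sigma_n$, and let $u=u_{\sigma^\#}$. Along a subsequence, $\Lambda_n\wto\Lambda_\infty$ and $u_{|\sigma_n|}\to\bar u$ in $L^1(\Om)$.

Apply \eqref{defect} to $\{|\sigma_n|\}$, whose reduced limit is nonnegative. This gives $\Lambda_\infty\le2\lambda+\bar u^q\gamma$, so $\Lambda_\infty$ has no atoms. For fixed $r$, $M_n(\cdot,r)\to M_\infty(\cdot,r)$ uniformly. By Dini's theorem, $M_\infty(\cdot,r)\to0$ uniformly as $r\to0$. Thus $\lim_k\limsup_n\ve_{n,k}=0$. By \eqref{close}, it suffices to prove \eqref{critical} with $\tilde m_Q$ in place of $m_Q$.

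Let $\ell=2^{-k}$ and $h_n^\ell(x)=\int_{|y-x|\ge\ell}K(x,y)\,d\Lambda_n(y)$. By the uniform continuity of $\zeta$ near $\bO$,
$$\sum_{Q\in\CD_k}\zeta(x_Q)\tilde m_Q=\int\zeta\,d\tau_n+\int\zeta\,g(u_n)\frac{h_n^\ell}{h_n}\,d\gamma+o(1),$$
where $o(1)\to0$ as $k\to\infty$, uniformly in $n$ and $a$. By \eqref{defect}, the first integral tends to $\int\zeta\,d\sigma^\#-\int\zeta g(u)\,d\gamma$.

The second integrand is bounded by $C_{\ell}\|\sigma_n\|\,|\zeta|\,|u_n|^{q-1}$, so it is uniformly integrable. Also $h_n\to h_\infty>0$ in $L^1(\Om)$, and $h_n^\ell\to h_\infty^\ell$ almost everywhere. Hence the second integral tends to $\int\zeta g(u)\,h_\infty^\ell/h_\infty\,d\gamma$. As $\ell\to0$, this tends to $\int\zeta g(u)\,d\gamma$, and \eqref{critical} follows.

\smallskip\noindent\emph{Step 3: $\lambda(\dO)=0$.}
For $\delta>0$, the restrictions of $|\sigma_n|$ to $\{\rho>\delta\}$ satisfy the hypothesis of Lemma \ref{l:light} with $s=N+\frac12<2q'$. Together with Lemma \ref{l:local}, this gives $\sigma^\#=\sigma$. On the other hand, $m_Q(\sigma_n)=\sigma_n(Q)$ whenever $\chi_Q=0$. So
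$$\sum_{Q\in\CD_k}|m_Q(\sigma_n)-\sigma_n(Q)|\le2|\sigma_n|(\{\rho\le\sqrt N2^{-k}\}),$$
and \eqref{critical} follows.

\smallskip\noindent\emph{Step 4: $\lambda$ is purely atomic and concentrated on $\dO$.}
Since $\sigma^\#$ is good and $|\sigma^\#|\le\lambda$, we have $\sigma^\#=0$. Let $y$ be an atom of $\lambda$, and let $Q_j\in\CD_j$ be the cubes containing it. All of them have $\chi_{Q_j}=1$. By \eqref{close}, for $j>k$,
$$|m_{Q_k}(\sigma_n)|\le T^{j-k}(\|\sigma_n\|)+|\sigma_n|(Q_k\setminus Q_j).$$
The iterates of $T$ tend to $0$ uniformly on bounded sets. Hence $\limsup_n|m_{Q_k}(\sigma_n)|\le\lambda(Q_k\setminus\{y\})$. Therefore, for every finite set $Z$ of atoms and all large $k$,
$$\limsup_{n\to\infty}\sum_{Q\in\CD_k}|m_Q(\sigma_n)|\le\lambda(\bO\setminus Z).$$
The right side can be made arbitrarily small, which proves \eqref{critical}.

\smallskip\noindent\emph{Step 5: the general case.}
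Let $A^1=\Om$, let $A^2$ be the set of atoms of $\lambda$ on $\dO$, and let $A^3=\dO\setminus A^2$. Approximate this partition in $\lambda$-measure by partitions into sets with $\lambda$-null relative boundaries, and let the approximation improve slowly with $n$. This gives Borel partitions $\{A_n^i\}$ of $\bO$ such that $|\sigma_n|\one_{A_n^i}\wto\lambda\one_{A^i}$.

By Lemma \ref{l:local}, $\sigma_n^i=\sigma_n\one_{A_n^i}$ has the reduced limit $\sigma^\#\one_{A^i}$. By Steps 2--4, \eqref{critical} holds for each of these three sequences. By \eqref{close},
$$\Big|m_Q(\sigma_n)-\sum_im_Q(\sigma_n^i)\Big|\le2\min_i|\sigma_n|(Q\setminus A_n^i).$$
As $n\to\infty$, the sum of the right side over $Q\in\CD_k$ tends to $2\sum_Q\min_i\lambda(Q\setminus A^i)$, for almost every $a$. This tends to $0$ as $k\to\infty$, by the martingale convergence theorem. Dominated convergence in $a$ completes the proof.
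\end{proof}

\Remark The following example shows how interior and boundary data interact. Take $n^{N-1}$ points $y_i\in\dO$, at mutual distances at least $c/n$, whose empirical measures tend to a probability measure $\nu_0$. Let $b_1>b_2>0$ and $t_1,t_2\in\R$. Define $\sigma_n$ by placing two masses near each $y_i$:
\begin{itemize}
\item a mass $t_1n^{1-N}$, spread uniformly over the boundary disc of radius $2^{-b_1n^2}$ centered at $y_i$;
\item a point mass $t_2n^{1-N}$ on the inner normal at $y_i$, at distance $2^{-b_2n^2}$.
\end{itemize}
For a single mass $tn^{1-N}$, one step of \eqref{tree} is an implicit Euler step of length $n^{-2}$ for $t'=-\kappa g(t)$. The flow of this equation is
$$S_b(t)=t\,\big(1+(q-1)\kappa b|t|^{q-1}\big)^{-1/(q-1)} .$$
The scales below $2^{-b_1n^2}$, and those at which the grid splits a cluster, contribute $O(n^{-2})$ on average. The scales between $c/n$ and $2^{-k}$ contribute $O(4^{-k})$. Hence
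$$\sigma^\#=S_{b_2}\big(t_2+S_{b_1-b_2}(t_1)\big)\,\nu_0 ,$$
whereas the weak limit is $(t_1+t_2)\nu_0$. In particular, if $t_2=-t_1\ne0$, the data tend weakly to zero but the solutions do not.

\end{document}
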